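\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,enumitem,hyperref}
\setlist{itemsep=2pt,topsep=4pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PV}{\mathsf{PV}}
\newcommand{\T}[1]{\mathsf{T}^{#1}_{\PV}}
\newcommand{\IND}{\mathsf{IND}}
\newcommand{\ind}{\text{-}\mathsf{IND}}
\newcommand{\LB}{\mathsf{LB}}
\newcommand{\lb}{\mathsf{lb}}
\newcommand{\Ui}{\mathsf{U}_i}
\newcommand{\Ei}{\mathsf{E}_i}
\newcommand{\Li}{\mathcal{L}_i}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dWPHP}{\mathsf{dWPHP}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\dist}{\mathrm{dist}}
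\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\Run}{\mathsf{Run}}
\newcommand{\Search}{\mathsf{Search}}
\newcommand{\zo}{\{0,1\}}

\title{Unprovability of complexity lower bounds\\ from induction of arbitrary quantifier complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Oliveira showed that the theory $\T{i}$ of all true $\forall\Sigma^b_{i-1}$-sentences does not prove that polynomial-size $\Pi_i$-circuits are hard on average for $\Sigma_i$-circuits of size $2^{n^\delta}$. We extend this result to theories with induction for bounded formulas of \emph{every} quantifier complexity, and we locate the length of induction at which unprovability ends.

Let $|x|_j$ be the $j$-fold iterated length of $x$. We show unconditionally that even the \emph{worst-case} separation is unprovable from $\T{i+1}$ together with $\Sigma^b_{i+r}$-induction up to $|x|_{r+2}$ for all $r\ge0$. The separation against circuits of a \emph{fixed polynomial} size is also unprovable from $\T{i+1}$ and $\Sigma^b_{i+r}$-induction up to $|x|_{r+1}^{o(1)}$, for any one $r$. This is optimal: in the presence of advice, which our results allow, induction up to $|x|_{r+1}$ proves these separations if they are true. Over $\T{i}$, the average-case separation remains unprovable from all of the longer schemes together.

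Finally, for a fixed hard function, $\T{i}+\mathsf{S}^i_2$ cannot prove an error rate of $2^{-o(n^{\delta^2})}$. For $i=1$, an oracle shows that no relativizing argument improves this exponent.
\end{abstract}

\section{Introduction}

A lower bound may resist proof because the right argument has not been found, or because the principles we are used to do not imply it. Bounded arithmetic offers a way to study the second possibility. Its theories, such as Cook's $\PV$, Buss's $\mathsf{S}^i_2$ and $\mathsf{T}^i_2$, and Je\v{r}\'abek's $\mathsf{APC}_1$, formalize much of complexity theory (see the survey \cite{Oli25}).

\paragraph{Unconditional Unprovability Results.}
Using a technique of Kraj\'i\v{c}ek \cite{Kra11} and Pich \cite{Pic15}, Pich and Santhanam \cite{PS21} showed that $\PV$ cannot prove that a language in $\mathsf{NP}$ is hard on average for co-nondeterministic circuits of subexponential size. Li and Oliveira \cite{LO23} extended this to the $i$-th level of the polynomial hierarchy and the theory $\T{i}$, with the hard function quantified inside the sentence. At the first level, Je\v{z}il and Tsintsilidas \cite{JT26} added double-length induction for strict $\Sigma^b_1$-formulas. Chen, Li and Oliveira \cite{CLO25} treated worst-case bounds of fixed polynomial size, but in an intuitionistic theory.

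\paragraph{Induction and Quantifier Complexity.}
The classical theories in these results are limited in two ways. They have little induction for formulas such as ``the circuit $D$ accepts $x$'', and no induction axioms for more complex formulas. Moreover, at the first level they cannot prove that an $\mathsf{NP}$ search problem is total unless it is easy, a weakness stressed in \cite{KPS26}. This raises the question of how much induction is needed to separate the polynomial hierarchy, even when all true totality statements are granted.

\paragraph{Our Contributions.}
\begin{enumerate}[label=(\roman*)]
\item We prove unconditional unprovability results for theories that have an induction scheme at every level of the bounded formula hierarchy.
\item We prove converses. Over $\T{i+1}$ they identify the length of induction that is needed. For $\T{1}+\mathsf{S}^1_2$ they identify the weakest average-case bound that relativizing methods can show unprovable.
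\end{enumerate}

\subsection{Results}

\paragraph{Theories.}
As in \cite{LO23}, the language $\mathcal{L}_\PV$ has a symbol for each polynomial-time function, the classes $\Sigma^b_k$ are strict, and $\T{i}$ consists of the $\forall\Sigma^b_{i-1}$-sentences true in $\mathbb{N}$. For a term $b$, the scheme $\Sigma^b_k\ind(b)$ consists of the axioms
\[
\varphi(0)\wedge\forall u<b(x)\,\bigl(\varphi(u)\to\varphi(u+1)\bigr)\;\to\;\varphi(b(x)),
\]
where $\varphi\in\Sigma^b_k$ may have parameters. Let $|x|_1=|x|$, let $|x|_{j+1}$ be the length of $|x|_j$, and define
\[
\IND^i_\ell\;=\;\bigcup_{r\ge0}\Sigma^b_{i+r}\ind\bigl(|x|_{r+\ell}\bigr).
\]
The first scheme of $\IND^1_2$ is the one considered in \cite{JT26}. The first scheme of $\IND^i_1$ axiomatizes $\mathsf{S}^i_2$, and we identify the two. We write $\dWPHP_i$ for the dual weak pigeonhole principle for functions in $\mathsf{FP}^{\Sigma^p_{i-1}}$, so that $\mathsf{APC}_1=\PV+\dWPHP_1$.

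\paragraph{Formalization of Lower Bounds.}
The sentence $\LB^i(s_1,s_2,m,n_0)$ of \cite{LO23} reads
\begin{align*}
&\forall n\in\mathsf{LogLog}\text{ with }n\ge n_0\;\;\exists C\in\Pi_i\text{-}\mathsf{SIZE}[s_1(n)]\;\;\forall D\in\Sigma_i\text{-}\mathsf{SIZE}[s_2(n)]\\
&\exists\text{ distinct }x^1,\dots,x^{m(n)}\in\zo^n\text{ such that }C(x^j)\ne D(x^j)\text{ for all }j.
\end{align*}
Here $n\in\mathsf{LogLog}$ means that $n=|N|_2$ for a quantified $N$. The parameters are rounded to integers, are at most $2^n$, and are computable in time $2^{O(n)}$. The case $m=1$ is a worst-case lower bound. We use two variants. The sentence $\lb^i(s_1,s_2,n_0)$ has $m=1$ and $n=|N|$, which is the usual formalization for polynomial size bounds. In $\LB^i[C](s_2,m,n_0)$, the quantifier $\exists C$ is replaced by a fixed polynomial-time uniform family $C=(C_n)$ of $\Pi_i$-circuits.

\paragraph{Main Unprovability Result.}
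Throughout, $i,d\ge1$ and $n_0$ are integers and $\delta\in(0,1)$ is rational. The main theorem of \cite{LO23} states that $\T{i}\nvdash\LB^i(n^d,2^{n^\delta},2^n/n,n_0)$. Each part of the next theorem implies it.

\begin{theorem}[Main Theorem]\label{thm:main}
For all $i,d,\delta,n_0$ and every integer $a\ge1$:
\begin{enumerate}[label=\rm(\alph*)]
\item $\T{i+1}+\IND^i_2\;\nvdash\;\LB^i(n^d,\,2^{n^\delta},\,1,\,n_0)$.
\item $\T{i}+\dWPHP_i+\IND^i_1\;\nvdash\;\LB^i(n^d,\,2^{n^\delta},\,2^{n-(\log n)^a},\,n_0)$.
\end{enumerate}
\end{theorem}

Part (a) extends to polynomial size, where we can also allow longer induction.

\begin{theorem}[Polynomial Size]\label{thm:poly}
For all $i,d$ there is $K$ such that, for every $n_0$, the sentence $\lb^i(n^d,n^K,n_0)$ is unprovable in $\T{i+1}+\IND^i_2$. It is also unprovable in $\T{i+1}+\Sigma^b_{i+r}\ind(b)$, for every $r\ge0$ and every term $b$ with $b(x)\le|x|_{r+1}^{o(1)}$.
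\end{theorem}

The constant $K$ comes from a case distinction and is not explicit.

\paragraph{Optimality.}
We prove Theorems \ref{thm:main}(a) and \ref{thm:poly} with $\T{i+1}$ replaced by a stronger theory $\Ei$, whose function symbols may use polynomial advice (Section \ref{sec:logic}). For this theory the bounds on the length of induction are tight at every quantifier level.

\begin{theorem}[Provability from Longer Induction]\label{thm:converse}
Let $r\ge0$ and $\cI=\Sigma^b_{i+r}\ind(|x|_{r+1})$.
\begin{enumerate}[label=\rm(\alph*)]
\item $\T{i+1}+\cI$ proves every true sentence $\LB^i[C](s_2,m,n_0)$, and $\Ei+\cI$ proves every true sentence $\LB^i(s_1,s_2,m,n_0)$.
\item Suppose that for every $K$ the sentence $\lb^i(n^d,n^K,n_0)$ is true for some $n_0$. Then for every $K$ it is provable in $\Ei+\cI$ for some $n_0$.
\end{enumerate}
\end{theorem}

In particular, Theorem \ref{thm:main}(b) does not extend to $\T{i+1}$ if the separation holds for a uniform family. It remains to ask whether it extends to worst-case bounds. The following theorem settles this for relativizing methods.

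\begin{theorem}[The Hardness Threshold]\label{thm:threshold}
\leavevmode
\begin{enumerate}[label=\rm(\alph*)]
\item If $m(n)=2^{n-o(n^{\delta^2})}$, then $\T{i}+\dWPHP_i+\mathsf{S}^i_2\nvdash\LB^i[C](2^{n^\delta},m,n_0)$ for all $C$ and $n_0$. This holds relative to every oracle.
\item For every $\delta$ and every rational $\gamma>0$, there is an oracle relative to which
\[
\T{1}+\mathsf{S}^1_2\;\vdash\;\LB^1[C]\bigl(2^{n^\delta},\,2^{n-\gamma n^{\delta^2}},\,n_0\bigr)
\]
for some $n_0$ and some family $C$ of size $O(n)$.
\end{enumerate}
\end{theorem}

Relativizing means that all circuits and all function symbols have access to the oracle.

\begin{remark}[What is not proved]
We do not show that $\T{i}+\mathsf{S}^i_2$ fails to prove the worst-case separation. For $i=1$ this statement is false relative to the oracle of Theorem \ref{thm:threshold}(b). It would also derive $\mathsf{TFNP}\ne\mathsf{FP}$ from a worst-case lower bound for $\mathsf{coNP}$, by Theorem \ref{thm:converse}(a) and the fact that $\mathsf{TFNP}=\mathsf{FP}$ implies $\T{1}\equiv\T{2}$ \cite[Appendix A]{LO23}. We also leave open the average-case separation in $\T{i}+\mathsf{T}^i_2$.
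\end{remark}

\subsection{Techniques}

\paragraph{Witnessing for Induction of Arbitrary Complexity.}
It is known that a quantifier in an induction formula can be traded for an exponential in the length of induction \cite{BKT93,Pol99}. We need a version of this trade that allows true axioms and counts the rounds of a Student--Teacher game \cite{KPT91} separately from the running time. We obtain it by Ackermann's substitution method (see \cite{Avi02}).

\paragraph{Proofs as Forgers.}
View a witness for $D(\xi)=1$ as a signature on $\xi$. A proof of the lower bound yields a Student who asks for signatures on inputs accepted by the hard function, and then signs a rejected input. We build $D$ from instances of a $\Sigma_i$-problem, in the manner of Lamport's signatures \cite{Lam79}. As in \cite{Kra11,PS21,LO23}, the Student then gives an upper bound that contradicts the lower bound.

\paragraph{Worst-Case Lower Bounds.}
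Extracting an upper bound from a Student who solves a new instance goes back to \cite{KPT91}. Our Student is harder to use, because it plays many rounds and receives solutions to total search problems, which may reveal witnesses. We start with no-instances only, so that there are no witnesses to reveal. When a signature is requested, we turn the relevant instances into yes-instances. If the upper bound fails, then $\Sigma_i$-properties survive this change, a one-sided indistinguishability of the kind used by Rudich \cite{Rud97}.

The obstacle is that fixing a $p$-bit request costs a factor $2^{-p}$ in probability. We recover the loss in each round by concentration of measure, and we make signatures tolerate the few instances that this disturbs. Exploiting a message that is much shorter than a list of instances is an idea from instance compression \cite{FS11,DvM14,Dru15}.

\paragraph{Average-Case Lower Bounds.}
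With longer induction the Student can ask for all permitted signatures. Following \cite{Kra11}, we use a Nisan--Wigderson design \cite{NW94} to store them as advice. A signature solves a batch of random instances, and it exists with very high probability (compare \cite{HNY17}). A threshold direct product argument, as in \cite{IJK09}, takes the place of hardness amplification.

\paragraph{The Oracle.}
The oracle reveals more witnesses to longer queries, as do the oracles of Impagliazzo \cite{Imp11} and of Hirahara and Nanashima \cite{HN22}. Here the Student must succeed against \emph{every} Teacher. We prove this by an encoding argument in the style of Park and Pham \cite{PP24}.

\subsection{Organization}
Section \ref{sec:prelim} collects definitions and tools. Section \ref{sec:wit} contains the witnessing theorem. The unprovability results are proved in Section \ref{sec:unprov} and their converses in Section \ref{sec:opt}. Appendix \ref{sec:app} proves two auxiliary lemmas.

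\section{Preliminaries}\label{sec:prelim}

\subsection{Complexity theory}

Circuits may have constant inputs, and their size is the number of wires. The other usual measures differ polynomially, which is harmless in our unprovability proofs. A $\Sigma_i$-circuit has the form $E(u)=\exists w_1\forall w_2\cdots M(u,w_1,\dots,w_i)$ with $M$ deterministic. A \emph{witness} for $E(u)=1$ is a value of $w_1$ that makes the rest true. For a $\Pi_i$-circuit $C$, witnesses for $C(x)=0$ are defined through the $\Sigma_i$-circuit $\neg C$. An \emph{oracle circuit} is a deterministic circuit with $\Sigma^p_{i-1}$-oracle gates. Oracle circuits can check witnesses.

We use two standard facts. First, if $V$ is an oracle circuit of size $S$, then $\exists w\,V(u,w)$ has a $\Sigma_i$-circuit of size $\poly(S)$ (see \cite[Section 2.3]{LO23}). Second, given $\Sigma_i$-circuits $E_1,\dots,E_L$, the condition ``at least $\theta$ of them accept'' has a $\Sigma_i$-circuit of polynomial size. Its witnesses mark at least $\theta$ of the circuits and give a witness for each.

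A function is \emph{tame} if, for some constants $r,c$, it is eventually bounded by
\[
\omega_{r,c}(x)=\exp^{(r)}\bigl((\log^{(r)}x)^c\bigr),
\]
where superscripts denote iteration and the base is $2$. We have $\omega_{r,c}\circ\omega_{r,c'}=\omega_{r,cc'}$, and eventually $\omega_{r,c}(x)\le\omega_{r+1,2}(x)\le2^x$. Hence tame functions are closed under products and composition. Composing with polynomials shows that each is eventually below $2^{x^\varepsilon}$, for every $\varepsilon>0$.

\subsection{Logic and bounded arithmetic}\label{sec:logic}

Let $\Li$ have a symbol for every function computable in polynomial time with a $\Sigma^p_{i-1}$-oracle and polynomial advice. Let $\Ui$ consist of the true universal $\Li$-sentences. Let $\Ei$ consist of the true sentences $\forall\vec x\,\exists y\le t(\vec x)\,\theta(\vec x,y)$ with $\theta$ an open $\Li$-formula. Let $\Sigma_\rho$ be the class of prenex $\Li$-formulas with $\rho$ alternating bounded quantifiers, the first of which is existential.

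Over $\T{1}$, every $\Sigma^b_k$-formula has a prenex form with $k$ quantifiers. Over $\Ui$, every formula in $\Sigma^b_{i-1}\cup\Pi^b_{i-1}$ is equivalent to an open formula \cite[Section 2.7 and Appendix D]{LO23}. Therefore
\[
\Ui\vdash\T{i},\qquad \Ei\vdash\T{i+1},\qquad \Ui+\Sigma_{r+1}\ind(b)\vdash\Sigma^b_{i+r}\ind(b).
\]
In Sections \ref{sec:wit} and \ref{sec:unprov} we work with these stronger theories and schemes. All of them are true in $\mathbb{N}$. The advice takes care of the pigeonhole axioms.

\begin{lemma}\label{lem:dwphp}
$\Ui+\Sigma_1\ind(|x|)\vdash\dWPHP_i$.
\end{lemma}
\begin{proof}
The axiom for $f$ says that, for every length $n$ and every $z$, some $y<(1+1/n)2^n$ differs from $f(z,x)$ for all $x<2^n$. A random $y$ has this property with probability at least $1/(n+1)$. By a union bound, there is a list $y_1,\dots,y_L$ of polynomial length, depending only on $n$ and $|z|$, that contains such a $y$ for every $z$. An $\Li$-symbol names this list. It is then an axiom of $\Ui$ that no sequence $x_1,\dots,x_L<2^n$ satisfies $f(z,x_j)=y_j$ for all $j$. If every $y$ had a preimage, length induction would produce such a sequence.
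\end{proof}

\subsection{Designs, concentration, and hard distributions}

For $\xi\in\zo^p$ and a power of two $Q$, let $g_\xi(Z)=\sum_{j=1}^p\xi_jZ^{j-1}$, a polynomial over $\mathbb{F}_Q$. For $\xi\ne\xi'$, the polynomials $g_\xi$ and $g_{\xi'}$ agree on fewer than $p$ points.

For $u\in\Omega^t$ and $B\subseteq\Omega^t$, let $\dist(u,B)$ be the least number of coordinates in which $u$ differs from a point of $B$.

\begin{lemma}[Blowing up]\label{lem:blow}
Let $\mu$ be a product distribution on $\Omega^t$ and let $p\ge1$. If $\mu(B)\ge2^{-p-1}$, then $\Pr_{u\sim\mu}[\dist(u,B)\le2\sqrt{pt}]\ge3/4$.
\end{lemma}
\begin{proof}
By McDiarmid's inequality \cite{McD89}, $\dist(u,B)$ deviates from its mean by at least $\lambda$ in a given direction with probability at most $e^{-2\lambda^2/t}$. Since $e^{-2p}<2^{-p-1}$, the mean is at most $\sqrt{pt}$. Now take $\lambda=\sqrt t$.
\end{proof}

The next lemma follows from the minimax theorem and is proved in Appendix \ref{sec:app}.

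\begin{lemma}[Hard distributions]\label{lem:minimax}
Let $E\colon\zo^k\to\zo$, $S\ge k$ and $\eta>0$. Then either $\neg E$ has a $\Sigma_i$-circuit of size $\poly(S,1/\eta)$, or there are distributions $\mu_0$ on $E^{-1}(0)$ and $\mu_1$ on $E^{-1}(1)$ such that every $\Sigma_i$-circuit $P$ of size at most $S$ satisfies
\[
\Pr_{u\sim\mu_1}[P(u)=1]\;\ge\;\Pr_{u\sim\mu_0}[P(u)=1]-\eta.
\]
\end{lemma}

\section{Witnessing for Induction of Arbitrary Quantifier Complexity}\label{sec:wit}

\subsection{A witnessing theorem that counts queries}

Let $\alpha,\beta$ be open $\Li$-formulas, and consider the sentence
\begin{equation}\label{eq:goal}
\forall a\,\Bigl(\forall\xi<t(a)\,\exists w\le t'(a)\,\alpha(a,\xi,w)\;\to\;\exists v\,\beta(a,v)\Bigr).
\end{equation}
A \emph{Student} is a deterministic machine with a $\Sigma^p_{i-1}$-oracle. It receives an input $a$ of length at most $\Lambda$, and advice that depends only on $\Lambda$. It may send queries $\xi<t(a)$ to a \emph{Teacher}, whose reply $w\le t'(a)$ is \emph{valid} if $\alpha(a,\xi,w)$ holds. An \emph{assisted} Student also has a \emph{Helper} for finitely many fixed axioms $\forall\vec x\,\exists y\le t''\,\theta$ of $\Ei$. It sends $\vec x$, and any $y\le t''$ with $\theta(\vec x,y)$ is a valid reply.

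The Student \emph{wins with cost} $(T,q)$ if the following holds as long as all replies are valid. It makes at most $q$ Teacher queries, it halts within $T$ steps, and its output $v$ satisfies $\beta(a,v)$. Reading the input and the advice counts towards $T$. We do not assume that the premise of \eqref{eq:goal} holds, so a run may get stuck at a Teacher query. It cannot get stuck at a Helper query.

\begin{theorem}\label{thm:wit}
Let $\cI=\bigcup_{\rho=1}^R\Sigma_\rho\ind(b_\rho)$. If $\Ui+\cI$ proves \eqref{eq:goal}, then there are a constant $c$ and a Student that wins with cost $((S_0\Lambda)^c,\,cS_0)$ for every $\Lambda\ge2$, where
\[
h_\rho=\max\bigl\{1+|b_j(x)|: j\ge\rho,\ |x|\le\Lambda^c\bigr\},\qquad S_R=1,\qquad S_{\rho-1}=2^{c\,h_\rho S_\rho}.
\]
The same holds for $\Ei+\cI$ with an assisted Student.
\end{theorem}

\begin{proof}
\emph{Step 1: A universal theory.}
The given proof uses finitely many axioms. Write its induction formulas with $\exists$ and $\neg$ in place of $\forall$. Consider their subformulas $\chi(\vec p)=\exists y\le t_\chi(\vec p)\,\psi(\vec p,y)$. The \emph{rank} of $\chi$ is its number of quantifiers. Introduce a symbol $e_\chi$ and define an open formula
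\[
\chi^*(\vec p)\;=\;e_\chi(\vec p)\le t_\chi(\vec p)\wedge\psi^*(\vec p,e_\chi(\vec p)),
\]
where $*$ commutes with negation and fixes open formulas. The \emph{critical axioms}
\[
y\le t_\chi(\vec p)\wedge\psi^*(\vec p,y)\;\to\;\chi^*(\vec p)
\]
imply $\chi\leftrightarrow\chi^*$. The induction axiom for $\varphi(u,\vec p)$ up to $b$ then follows from the universal axiom
\begin{equation}\label{eq:ind}
\varphi^*(0,\vec p)\wedge\neg\varphi^*(b(x),\vec p)\;\to\;f_\varphi<b(x)\wedge\varphi^*(f_\varphi,\vec p)\wedge\neg\varphi^*(f_\varphi+1,\vec p),
\end{equation}
where $f_\varphi=f_\varphi(x,\vec p)$ is a new symbol. Skolemize the axioms of $\Ei$ that are used. Finally, negate \eqref{eq:goal} by adding a constant $a$, a Skolem symbol $\sigma(\xi)$ for the premise, and the axiom $\neg\beta(a,v)$.

The resulting universal theory is inconsistent. By Herbrand's theorem, a finite set $\Gamma$ of closed instances of its axioms has no model.

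\medskip\noindent\emph{Step 2: One evaluation.}
A \emph{table} assigns values $e_\chi(\vec p)\le t_\chi(\vec p)$ to finitely many pairs $(\chi,\vec p)$, and the value $0$ to all others. Given a table, the Student evaluates $\Gamma$ in a fixed order. It computes $f_\varphi$ by binary search on $\varphi^*$, which makes \eqref{eq:ind} true. It gets $\sigma(\xi)$ from the Teacher if $\xi<t(a)$, and uses $0$ otherwise. It gets the other Skolem values from the Helper. All replies are stored for the whole game, so no question is asked twice.

Some instance in $\Gamma$ is false, and it is either a critical axiom or $\neg\beta(a,v)$. So the evaluation returns a \emph{solution} $v$ or a \emph{correction}. A correction is a triple $(\chi,\vec p,y)$ with $y\le t_\chi(\vec p)$ such that $\psi^*(\vec p,y)$ is true and $\chi^*(\vec p)$ is false. Its rank is the rank of $\chi$. Whether it is a correction does not depend on table entries of higher rank.

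Each new symbol is bounded by an $\Li$-term, so all values have length $\Lambda^{O(1)}$, whatever the table is. An evaluation makes $O(1)$ Teacher queries. It makes $O(h_\rho)$ table lookups of rank $\rho$, since only the binary searches for formulas of rank at least $\rho$ involve that rank.

\medskip\noindent\emph{Step 3: Removing one rank at a time.}
We define procedures $\Run_R,\dots,\Run_0$. Given a table for the ranks up to $\rho$, the procedure $\Run_\rho$ returns a solution or a correction of rank at most $\rho$, using at most $S_\rho$ evaluations. Let $\Run_R$ be a single evaluation.

The procedure $\Run_{\rho-1}$ starts with no entries of rank $\rho$ and calls $\Run_\rho$. If the call returns a correction $(\chi,\vec p,y)$ of rank $\rho$, it sets $e_\chi(\vec p)=y$ and calls $\Run_\rho$ again. Otherwise it passes on the result.

A call to $\Run_\rho$ makes at most $H=O(h_\rho S_\rho)$ lookups of rank $\rho$. Record the truth value of $\chi^*(\vec p)$ for each of them in order, and pad with zeros to $H$ bits. Suppose that the call returns a correction $(\chi,\vec p,y)$ of rank $\rho$. Then it looked up $(\chi,\vec p)$. The next call is identical up to the first such lookup, where the recorded bit changes from $0$ to $1$. The record thus increases lexicographically, and at most $2^H$ calls are completed. For large enough $c$, this gives at most $S_{\rho-1}$ evaluations.

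There are no corrections of rank $0$, so $\Run_0$ is the required Student.
\end{proof}

\begin{corollary}\label{cor:cost}
In Theorem \ref{thm:wit} we have $T=\poly(q,\Lambda)$, and:
\begin{enumerate}[label=\rm(\roman*)]
\item for a finite part of $\IND^i_2$, $q$ is a tame function of $\log\Lambda$;
\item for a finite part of $\IND^i_1$, $\log q$ is a tame function of $\log\Lambda$;
\item for $\Sigma_1\ind(|x|)$, $q=\Lambda^{O(1)}$;
\item for one scheme $\Sigma_R\ind(b)$ with $b(x)\le|x|_R^{o(1)}$, $q=\Lambda^{o(1)}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\lambda_j=\log^{(j)}\Lambda$. For $\IND^i_\ell$ we have $b_\rho(x)=|x|_{\rho+\ell-1}$ and $h_\rho=O(\lambda_{\rho+\ell-1})$. Put $z=\lambda_{R+\ell-2}$. Then $S_{R-1}=z^{O(1)}$ and $h_{R-1-j}=O(\exp^{(j)}z)$. Induction on $j$ gives $S_{R-1-j}\le\exp^{(j)}(z^{O(1)})$. Thus $S_0\le\omega_{R-1,O(1)}(\lambda_{\ell-1})$, which proves (i)--(iii).

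For (iv), take $b_\rho=0$ for $\rho<R$. Every $h_\rho$ is $o(\lambda_R)$. Downward induction gives $h_\rho S_\rho=o(\lambda_\rho)$ and $S_{\rho-1}=\lambda_{\rho-1}^{o(1)}$.
\end{proof}

\subsection{Witnessing lemma for lower bound sentences}

For a $\Sigma_i$-circuit $D$, a \emph{signature} on $\xi$ is a witness for $D(\xi)=1$.

\begin{definition}
An \emph{$(s,T,q)$-forger on $p$ bits} consists of a Student, a set $X\subseteq\zo^p$, and a string $y_\xi$ for each $\xi\notin X$. Its input is any $\Sigma_i$-circuit $D$ with $p$ inputs and size at most $s$. The valid replies to a query $\xi\in X$ are the signatures on $\xi$. The valid reply to $\xi\notin X$ is $y_\xi$. As long as all replies are valid, the Student stays within $T$ steps and $q$ queries, and it outputs some $\xi\notin X$ together with a signature on $\xi$.
\end{definition}

\begin{lemma}\label{lem:forger}
Suppose that $\Ui+\cI$ proves $\LB^i(n^d,s_2,m,n_0)$, where $m\ge1$. Then for all large $n$ there is an $(s_2(n),T,q)$-forger on $p\le n^{d+1}$ bits, with $(T,q)$ as in Theorem \ref{thm:wit} and $\Lambda=2^{O(n)}$. For $\LB^i[C]$ we may take $p=n$. For $\lb^i(n^d,n^K,n_0)$ we may take $\Lambda=\poly(n)$. The same holds for $\Ei+\cI$ with an assisted forger.
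\end{lemma}
\begin{proof}
Let $a=(N,D)$, where $N$ determines $n$. Let $\xi=(C,x)$ consist of a circuit code, padded to length $O(n^d\log n)$, and an $n$-bit input. Write $D_C$ for $D$ with its first inputs fixed to $C$. Call $C$ \emph{proper} if it codes a $\Pi_i$-circuit of size at most $n^d$.

Let $\alpha(a,\xi,w)$ say that $C$ is not proper, or that $w$ witnesses $C(x)=0$, or that $w$ witnesses $D_C(x)=1$. Let $\beta(a,v)$ say that $v$ consists of a pair $(C,x)$ with $C$ proper and of witnesses for both $C(x)=0$ and $D_C(x)=1$. Also let $\beta$ be true if $n<n_0$ or if $D$ is not a $\Sigma_i$-circuit of size at most $s_2(n)$ with $p$ inputs.

Over $\Ui$, the lower bound implies \eqref{eq:goal}. Indeed, it gives a proper $C$ and an $x$ with $C(x)\ne D_C(x)$. The premise of \eqref{eq:goal} rules out $C(x)=1\wedge D_C(x)=0$, so both witnesses exist.

Apply Theorem \ref{thm:wit} with $N$ fixed. Let $X$ contain all strings except the pairs $(C,x)$ with $C$ proper and $C(x)=0$. For those pairs, let $y_\xi$ witness $C(x)=0$. For a fixed family, take $\xi=x$.
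\end{proof}

\section{Unprovability of Complexity Lower Bounds}\label{sec:unprov}

In this section $c_0$ is a large enough absolute constant. Bounds written $\poly(\cdot)$ may depend on the Student's machine and on its Helper.

\subsection{Worst-case lower bounds}

\begin{lemma}\label{lem:worst}
Suppose that there is an assisted $(s,T,q)$-forger on $p$ bits, with $p,q\ge2$. Let $E$ be a $\Sigma_i$-circuit with $k\le e$ inputs and size at most $e$, where $(epq)^{c_0}\le s$. Then $\neg E$ has a $\Sigma_i$-circuit of size $\poly(T,e,p,q)$.
\end{lemma}

\begin{proof}
\emph{The circuits $D_u$.}
Let $Q$ be the least power of two with $Q\ge8pq$, and put
\[
M=256(q+1)^2p,\qquad L=QM,\qquad t=Q^2M,\qquad \Delta=2\sqrt{pt}.
\]
Identify $[t]$ with $\mathbb{F}_Q\times\mathbb{F}_Q\times[M]$, and let $J_\xi=\{(z,g_\xi(z),j):z\in\mathbb{F}_Q,\ j\in[M]\}$. Then $|J_\xi|=L$, and
\begin{equation}\label{eq:params}
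(q+1)\Delta=L/8,\qquad q\,|J_\xi\cap J_{\xi'}|\le qpM\le L/8\quad\text{for }\xi\ne\xi'.
\end{equation}
For $u=(u_1,\dots,u_t)\in(\zo^k)^t$, let $D_u$ accept $\xi$ if $E(u_j)=1$ for at least $L/2$ indices $j\in J_\xi$. This is a $\Sigma_i$-circuit of size at most $(epq)^{c_0}\le s$, and it can be built from $u$ and $E$ in polynomial time.

\medskip\noindent\emph{Partial runs.}
Let $\tau$ be a sequence of at most $q+1$ queries. Let $P_\tau$ be the set of $u$ for which some partial run on $D_u$, with all replies valid, asks exactly the Teacher queries $\tau$ and has them all answered. Define $P'_\tau$ in the same way, except that the last query is not yet answered.

To verify that $\dist(u,P'_\tau)\le h$, guess a nearby point and the replies, and simulate the Student. As $\tau$ is fixed, we can hardwire which of its queries lie in $X$, and the strings $y_\xi$ for the others. So this condition has a $\Sigma_i$-circuit of size $S=\poly(T,e,p,q)$, where the bound does not depend on $\tau$ or $h$.

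Apply Lemma \ref{lem:minimax} with this $S$ and $\eta=1/(4t)$. Its first alternative is the conclusion we want. Assume that it gives $\mu_0$ and $\mu_1$ instead. For $I\subseteq[t]$, let $\mu_I$ draw the coordinates independently, from $\mu_1$ inside $I$ and from $\mu_0$ outside $I$. Changing one coordinate at a time, we get
\begin{equation}\label{eq:transport}
\mu_{I'}(B)\ge\mu_I(B)-1/4\qquad\text{whenever }I\subseteq I'\text{ and $B$ has a $\Sigma_i$-circuit of size }S.
\end{equation}
Let $I(\tau)$ be the union of the sets $J_\xi$ over the queries $\xi\in X$ that occur in $\tau$.

\begin{claim}
For each $j\le q+1$ there is a sequence $\tau$ of length $j$ with
\[
\Pr_{u\sim\mu_{I(\tau)}}\bigl[\dist(u,P_\tau)\le j\Delta\bigr]\ge1/2.
\]
\end{claim}

The case $j=q+1$ gives a run with $q+1$ queries, a contradiction. So it remains to prove the claim. For $j=0$, the set $P_\tau$ contains every point. Suppose that $\tau$ has length $j\le q$ and satisfies the claim.

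\medskip\noindent\emph{The Student asks another query.}
Take $u$ in the support of $\mu_{I(\tau)}$, and $u'\in P_\tau$ within distance $j\Delta$ of $u$. For $\xi\notin X$, the number of indices $l\in J_\xi$ with $E(u'_l)=1$ is at most
\[
|J_\xi\cap I(\tau)|+j\Delta\le L/4,
\]
by \eqref{eq:params}. Hence no $\xi\notin X$ has a signature under $D_{u'}$. Continue the partial run on $D_{u'}$ with valid Helper replies. The Student has no correct output available, so it must send another Teacher query. Thus $u'\in P'_{\tau\xi}$ for some $\xi\in\zo^p$.

\medskip\noindent\emph{Fixing the query.}
By averaging, there is one $\xi$ such that $\dist(u,P'_{\tau\xi})\le j\Delta$ has probability at least $2^{-p-1}$ under $\mu_{I(\tau)}$. By Lemma \ref{lem:blow}, the set
\[
B=\{u:\dist(u,P'_{\tau\xi})\le(j+1)\Delta\}
\]
has $\mu_{I(\tau)}(B)\ge3/4$. By \eqref{eq:transport}, $\mu_{I(\tau\xi)}(B)\ge1/2$.

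\medskip\noindent\emph{Answering the query.}
Take $u\in B$ in the support of $\mu_{I(\tau\xi)}$, and $u'\in P'_{\tau\xi}$ within distance $(j+1)\Delta\le L/8$ of $u$. If $\xi\notin X$, then $y_\xi$ is a valid reply. If $\xi\in X$, then $J_\xi\subseteq I(\tau\xi)$. So $E(u'_l)=1$ for at least $7L/8$ indices $l\in J_\xi$, and $\xi$ has a signature under $D_{u'}$. In both cases $u'\in P_{\tau\xi}$, which proves the claim for $j+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Suppose that $\Ei+\IND^i_2$ proves the sentence, which is then true. By Lemma \ref{lem:forger} and Corollary \ref{cor:cost}(i), for large $n$ there is an assisted $(2^{n^\delta},2^{O(n)},q)$-forger on $p\le n^{d+1}$ bits, with $q$ tame in $n$.

Let $k=n^{\lceil2/\delta\rceil}$, and let $C$ be any $\Pi_i$-circuit with $k$ inputs and size at most $k^d$. Take $E=\neg C$ and $e=O(k^d)$. The quantity $(epq)^{c_0}$ is tame in $n$, so it is at most $2^{n^\delta}$ for large $n$. By Lemma \ref{lem:worst}, $C$ has a $\Sigma_i$-circuit of size $2^{O(n)}\le2^{k^\delta}$. The sentence is therefore false at length $k$.
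\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Suppose first that, for some $K$ and all large $n$, every $\Pi_i$-circuit with $n$ inputs and size at most $n^d$ has an equivalent $\Sigma_i$-circuit of size at most $n^K$. For this $K$ the sentences are false, and hence unprovable.

Otherwise take $K=c_0(2d+3)$. Suppose that one of the theories, with $\Ei$ in place of $\T{i+1}$, proves $\lb^i(n^d,n^K,n_0)$. Lemma \ref{lem:forger} and Corollary \ref{cor:cost}(i) or (iv) give an assisted $(n^K,\poly(n),n)$-forger on at most $n^{d+1}$ bits, for all large $n$. Lemma \ref{lem:worst} with $e=n^{d+1}$ then puts us in the first case, a contradiction.
\end{proof}

\subsection{Average-case lower bounds}

\begin{lemma}\label{lem:avg}
Suppose that there is an unassisted $(s,T,q)$-forger on $p\ge2$ bits. Let $E$ be a $\Sigma_i$-circuit with $k\le e$ inputs and size at most $e$. Let $\varepsilon\in(0,1)$ satisfy $(ep/\varepsilon)^{c_0}\le s$. Then an oracle circuit of size $\poly(T,2^p,e,1/\varepsilon)$ differs from $E$ on fewer than $\varepsilon2^k$ inputs.
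\end{lemma}

\begin{proof}
\emph{Batches.}
Let $\nu=\Pr_u[E(u)=1]$ and $t=\lceil8(p+2)/\varepsilon^2\rceil$. A \emph{batch} is a tuple $(u_1,\dots,u_t)\in\zo^{tk}$. A \emph{solution} to it gives witnesses for $E(u_j)=1$ for at least $(\nu-\varepsilon/4)t$ indices $j$. By Hoeffding's inequality, for every fixed subset of $\zo^k$:
\begin{itemize}
\item[($*$)] the fraction of a random batch that lies in the set deviates from the density of the set by at least $\varepsilon/4$, in a given direction, with probability less than $2^{-p-2}$.
\end{itemize}

Let $Q\ge tk$ be the least such power of two, and fix $A\subseteq\mathbb{F}_Q$ of size $tk$. A seed $w\in\zo^{A\times\mathbb{F}_Q}$ defines batches $v_\xi(w)=(w_{z,g_\xi(z)})_{z\in A}$. Let $D_w$ be the $\Sigma_i$-circuit whose signatures on $\xi$ are the solutions to $v_\xi(w)$. Its size is at most $(ep/\varepsilon)^{c_0}\le s$. By ($*$), for at least $3/4$ of the seeds all $2^p$ batches have solutions.

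\medskip\noindent\emph{Solving a batch.}
Let the Teacher answer $\xi\in X$ with the lexicographically first solution to $v_\xi(w)$, or with $0$ if there is none. Stop the Student after $T$ steps. For some fixed $\xi^*\notin X$, it outputs a solution to $v_{\xi^*}(w)$ with probability at least $\zeta=2^{-p-1}$ over $w$. Fix the seed bits outside $v_{\xi^*}$ so that this remains true.

For $\xi\in X$, the batch $v_\xi(w)$ now depends on fewer than $p$ free bits. So all Teacher replies, including the strings $y_\xi$, fit in a table with $2^{2p}$ entries. We obtain an oracle circuit $G$ of size $\poly(T,2^p,e,1/\varepsilon)$ that solves a random batch with probability at least $\zeta$.

\medskip\noindent\emph{Solving single instances.}
Call $u$ \emph{good} if there is an index $j$ such that, on a random batch with $u_j=u$, the circuit $G$ outputs a witness for index $j$ with probability at least $\zeta/(2t)$. On a random batch, $G$ outputs a witness for some entry that is not good with probability at most $\zeta/2$. So with probability at least $\zeta/2=2^{-p-2}$, at least $(\nu-\varepsilon/4)t$ entries are good. By ($*$), the good inputs have density greater than $\nu-\varepsilon/2$.

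On input $u$, and for each $j$, run $G$ on $2t(k+1)/\zeta$ random batches with $u_j=u$. Accept if a witness for $E(u)=1$ is found. A good input is rejected with probability less than $2^{-k}$, so some choice of the random bits accepts all good inputs. No input with $E(u)=0$ is accepted. The error is therefore less than $\varepsilon/2$.
\end{proof}

Applied to $E=\neg C$, the lemma gives a $\Sigma_i$-circuit of polynomially related size that approximates $C$, since oracle circuits can be complemented. In the next two proofs, Lemma \ref{lem:dwphp} allows us to omit $\dWPHP_i$.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Suppose that $\Ui+\IND^i_1$ proves the sentence. By Lemma \ref{lem:forger} and Corollary \ref{cor:cost}(ii), there are unassisted forgers with $s=2^{n^\delta}$ and with $p$ and $\log T$ tame in $n$. Given a large $k$, put $\varepsilon=2^{-(\log k)^a}$, $n=\lceil(\log k)^{2a/\delta}\rceil$ and $e=O(k^d)$. Then $(ep/\varepsilon)^{c_0}=2^{O((\log k)^a)}\le s$.

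By Lemma \ref{lem:avg}, every $\Pi_i$-circuit with $k$ inputs and size at most $k^d$ differs on fewer than $\varepsilon2^k$ inputs from a $\Sigma_i$-circuit of size $2^{f(\log k)}$, where $f$ is tame. Since $f(\log k)\le k^\delta$ for large $k$, this contradicts soundness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}(a)]
Now $p=n$, and $T=2^{O(n)}$ by Corollary \ref{cor:cost}(iii). Take $\varepsilon=2^{-n^\delta/(2c_0)}$. There is a constant $c$ such that, for $e=\poly(n)$ and large $n$, Lemma \ref{lem:avg} applies and gives $\Sigma_i$-circuits of size at most $2^{cn}$. Given a large $k$, choose $n=\lfloor k^\delta/c\rfloor$. Then a $\Sigma_i$-circuit of size at most $2^{k^\delta}$ differs from $C_k$ on at most $2^{k-\Omega(k^{\delta^2})}<m(k)$ inputs. This contradicts soundness. Every step is unchanged if all circuits and function symbols have an additional oracle.
\end{proof}

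\section{Optimality of the Unprovability Results}\label{sec:opt}

\subsection{Provability from longer induction}

The following lemma is standard (compare \cite{Bus90,Pol99}). We give the proof for strict formulas.

\begin{lemma}\label{lem:lists}
The following hold over $\T{1}$.
\begin{enumerate}[label=\rm(\roman*)]
\item $\Sigma^b_{i+r}\ind(|x|_{r+1})$ implies $\mathsf{S}^i_2$.
\item $\mathsf{S}^i_2$ proves that for every $\Sigma_i$-circuit $E$ and every list $A$ of inputs there is a \emph{complete list}, that is, a list of all $x\in A$ with $E(x)=1$, each with a witness.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) It suffices to derive $\Sigma^b_k\ind(b)$ from $\Sigma^b_{k+1}\ind(|b|)$. Assume $\varphi(0)$ and $\neg\varphi(b)$. Let $\psi(j)$ be the $\Sigma^b_{k+1}$-formula
\[
\exists u,v\le b\;\bigl(0<v-u\le2^{|b|-j}\wedge\varphi(u)\wedge\neg\varphi(v)\bigr).
\]
Then $\psi(0)$ holds, and halving the interval shows $\psi(j)\to\psi(j+1)$ for $j<|b|$. From $\psi(|b|)$ we get $u<b$ with $\varphi(u)\wedge\neg\varphi(u+1)$.

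(ii) The formula ``there is a list of $j$ distinct members of $A$ with witnesses'' is $\Sigma^b_i$. It holds for $j=0$ and fails when $j$ exceeds the length of $A$. So it holds for some $j$ and fails for $j+1$. The list for this $j$ is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Suppose that function symbols name circuits $C_n$ and lists $A_n\subseteq\zo^n$ with the following property: for $n\ge n_0$, every $\Sigma_i$-circuit $D$ of size at most $s_2(n)$ differs from $C_n$ on at least $m(n)$ points of $A_n$.

Consider a list $W_0$ of points of $A_n$ with witnesses for $C_n(x)=0$, and a list $W_1$ of points of $A_n$ with witnesses for $D(x)=1$. If both lists are complete, then $C_n$ and $D$ differ exactly at the points that lie in both lists or in neither. Hence the following sentence is true:
\begin{quote}
For all such $n,D,W_0,W_1$, either at least $m(n)$ points of $A_n$ lie in both lists or in neither, or one of the lists can be extended by a new point and a witness.
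\end{quote}
This is a $\forall\Sigma^b_i$-sentence. It is an axiom of $\T{i+1}$ if the symbols are in $\mathcal{L}_\PV$, and it follows from $\Ei$ in general. Lemma \ref{lem:lists} provides complete lists, and the lower bound follows.

For (a), take $A_n=\zo^n$. A uniform family is named in $\mathcal{L}_\PV$, and an arbitrary family is named in $\Li$.

For (b) we use anti-checkers \cite{LY94}. Fix $K$. For large $n$, the hypothesis gives a circuit $C_n$ for which the first alternative of Lemma \ref{lem:minimax} fails, with $E=\neg C_n$, $S=n^K$ and $\eta=1/2$. Then every $\Sigma_i$-circuit of size at most $n^K$ differs from $C_n$ with probability at least $1/4$ under $(\mu_0+\mu_1)/2$. By a union bound, some list $A_n$ of $\poly(n)$ samples contains an error of every such circuit. Both $C_n$ and $A_n$ are named in $\Li$.
\end{proof}

\subsection{An oracle at the hardness threshold}

We now prove Theorem \ref{thm:threshold}(b). Fix an integer $c\ge4$ with $2/c^\delta\le\gamma/2$, and write
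\[
s=\lfloor2^{n^\delta}\rfloor,\qquad m=\lceil2^{n-\gamma n^{\delta^2}}\rceil,\qquad h=\lfloor n^\delta/c\rfloor,\qquad \pi_j=2^{-2j^\delta}.
\]
Note that $\pi_h\ge2^{-\gamma n^{\delta^2}/2}$ and $\pi_n\le s^{-2}$. Throughout, $n$ is large and $D$ is a nondeterministic circuit with $n$ inputs, size at most $s$, and gates for the oracle.

\paragraph{The Construction.}
For each string $x$, choose independently and uniformly a bit $b_x$, a \emph{secret} $y_x\in\zo^{3|x|}$, and a \emph{label} $\lambda_x\in[0,1]$. Let
\[
F=\{(x,y_x):b_x=1\},\qquad G_n=\{(x,y_x)\in F:|x|\le n\text{ or }\lambda_x\ge\pi_n\}.
\]
The oracle $\cO$ answers membership in $F$. It also gives the bits of functions $H_n$, on queries padded to length $2^{cn}$. For a set $Y$ of pairs, $H_n(D,x,Y)$ is the first $z$ such that $D$ accepts $(x,z)$ when its $F$-queries are answered according to $G_n\cup Y$. If there is no such $z$, the value is $\bot$. The circuit $D$ can query $H_j$ only for $j\le h<n$. So the definition is not circular, and $H_n$ is determined by $G_1,\dots,G_n$.

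Let $C_n(x)$ be the circuit ``$(x,y)\notin F$ for all $y\in\zo^{3n}$''. It accepts the set $X_n=\{x\in\zo^n:b_x=0\}$.

For $Y\subseteq F$, let $\Acc_D(Y)$ be the set of $x$ on which $D$ has an accepting run, with the true oracle, that queries no element of $F\setminus Y$. This set grows with $Y$.

The procedure $\Search(D,x,R)$ starts with $Y=R$ and repeats the following. It computes $z=H_n(D,x,Y)$, and stops if $z=\bot$. It then runs $D$ on $(x,z)$ with the true oracle, and outputs $z$ if the run accepts. Otherwise it adds to $Y$ the elements of $F$ that the run queried.

We need one lemma, which is proved in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:dnf}
Let $V\subseteq\zo^n$, $\rho\le1/20$ and $s\le2^n$. For $x\in V$, choose independently a uniform $y_x\in\zo^{3n}$ and a bit $b_x$ with $\Pr[b_x=1]=\rho$. For $x\in V$, let $\Phi_x$ be a DNF of width at most $s$ in the variables $[b_{x'}=1\wedge y_{x'}=y']$. Then
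\[
\Pr\Bigl[\,\bigl|\{x\in V:\Phi_x=b_x\}\bigr|<\rho|V|/100\,\Bigr]\le O\bigl(2^{-\Omega(\rho|V|/s)}\bigr).
\]
\end{lemma}

\begin{lemma}\label{lem:oracle}
With probability $1$, the following hold for all large $n$ and all $D$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $R_0\subseteq F\setminus G_n$ and $|R_0|\le s^3$, then $\Acc_D(G_n\cup R_0)$ differs from $X_n$ in at least $3m$ points.
\item For every $R\subseteq F$ there is $R_0\subseteq R\setminus G_n$ with $|R_0|\le s^3$ and
\[
\bigl|\Acc_D(G_n\cup R)\setminus\Acc_D(G_n\cup R_0)\bigr|\le m.
\]
\item If $R\subseteq F$ and $(D,x,R)$ has fewer than $4^n$ bits, then $\Search(D,x,R)$ stops within $4^n$ iterations.
\end{enumerate}
\end{lemma}

\begin{proof}
We show that each item fails at length $n$ with probability at most $2^{-n}$, so that the Borel--Cantelli lemma applies. Only pairs of length at most $s$ matter for $\Acc_D$, and there are at most $2^{s^2}$ circuits $D$.

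\medskip\noindent\emph{Item (i).}
Condition on all choices at lengths other than $n$, and on $G_1,\dots,G_h$. This fixes $H_1,\dots,H_h$ and $F\setminus G_n$. Let $V$ be the set of $x\in\zo^n$ with $(x,y_x)\notin G_h$. We have $|V|\ge2^n/4$, except with probability $2^{-\Omega(2^n)}$. On $V$ the choices are distributed as in Lemma \ref{lem:dnf}, with $\rho=\pi_h/(1+\pi_h)$.

For fixed $D$ and $R_0$, the condition $x\in\Acc_D(G_n\cup R_0)$ is a DNF $\Phi_x$ of width at most $s$, with a term for each accepting run. It disagrees with $x\in X_n$ exactly when $\Phi_x=b_x$. We have $\rho|V|/100\ge3m$ and $\rho|V|/s=2^{n-o(n)}$. Apply Lemma \ref{lem:dnf} and a union bound over the $2^{O(s^4)}$ pairs $(D,R_0)$.

\medskip\noindent\emph{Item (ii).}
Condition on $F$ and on $G_1,\dots,G_h$, which fixes the function $\Acc_D$. Each $(x,y_x)\in F\setminus G_h$ with $|x|>n$ is missing from $G_n$ independently with probability $\pi=\pi_n/\pi_h$. All other elements of $F$ are in $G_n$.

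Fix $D$ and let $l=s^2$. A \emph{chain} for $(x_1,\dots,x_l)$ over a set $G$ is a sequence of disjoint nonempty sets $T_1,\dots,T_l\subseteq F\setminus G$ in which each $T_j$ is inclusion-minimal subject to
\[
x_j\in\Acc_D(G\cup T_1\cup\dots\cup T_j).
\]
By minimality, every run that certifies this membership queries all of $T_j$. In particular $|T_j|\le s$. If (ii) fails for $D$ and $R$, we can build chains over $G_n$ inside $R$ step by step, with more than $m$ choices for each $x_j$. So at least $m^l$ sequences have a chain.

Now fix a sequence. For each possible value $G$ of $G_n$ that has a chain, choose one and let $G'=G\cup T_1\cup\dots\cup T_l$. Given $G'$, take the first run that certifies $x_l\in\Acc_D(G')$. The set $T_l$ is specified by a nonempty subset of the at most $s$ queries of this run. Remove $T_l$ and repeat. Thus $G$ is determined by $G'$ and by $l$ subsets of $[s]$, of sizes $|T_1|,\dots,|T_l|$. Moreover,
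\[
\Pr[G_n=G]=\Pr[G_n=G']\cdot\Bigl(\frac{\pi}{1-\pi}\Bigr)^{|T_1|+\dots+|T_l|}.
\]
Summing over $G'$ and the subsets, the sequence has a chain over $G_n$ with probability at most $((1+2\pi)^s-1)^l\le(4\pi s)^l$.

By Markov's inequality, (ii) fails for $D$ with probability at most $(4\pi s\cdot2^n/m)^l$. Both $1/\pi_h$ and $2^n/m$ are $s^{o(1)}$, so this is at most $4^{-s^2}$. Take a union bound over $D$.

\medskip\noindent\emph{Item (iii).}
Condition on all bits and labels, and on the secrets of the elements of $G_n$. This fixes $H_1,\dots,H_n$. The elements of $F\setminus G_n$ have independent uniform secrets of at least $3n+3$ bits.

Let $I=4^n$. Fix any triple $(D,x,R)$ of fewer than $I$ bits, without assuming $R\subseteq F$. The first $I$ iterations make at most $Is$ queries to $F$. A \emph{hit} is a first query to an element of $F\setminus G_n$. Given the past, a query is a hit with probability at most $1/(2^{3n+3}-Is)\le2^{-3n}$. So $I$ hits occur with probability at most $\binom{Is}{I}2^{-3nI}\le4^{-I}$. Except with probability $2^{-I}$, this happens for no triple.

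Finally, let $R\subseteq F$, so that $Y\subseteq F$ throughout. In an iteration that does not stop, the true run differs from the run considered by $H_n$. The first difference is a query to an element of $F\setminus(G_n\cup Y)$, which is a hit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}(b)]
Fix an oracle and an $n_0$ such that the conclusions of Lemma \ref{lem:oracle} hold for $n\ge n_0$. Suppose that we are given $D$ and witnesses for $D(x)=1$ for all but fewer than $m$ points of $X_n$. Let $R$ be the set of elements of $F$ queried in these runs. It has $O(s2^n)$ bits.

Take $R_0$ from (ii). The set $\Acc_D(G_n\cup R_0)$ misses fewer than $2m$ points of $X_n$. By (i), it contains at least $m$ points outside $X_n$. Each of them has an accepting run that remains accepting when $F$ is replaced by $G_n\cup Y$, for any $Y$ with $R\subseteq Y\subseteq F$. On these points $\Search(D,x,R)$ never receives $\bot$, so by (iii) it finds a witness within $4^n$ iterations. Its queries to $H_n$ fit in $2^{cn}$ bits.

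We thus have an oracle algorithm, running in time $2^{O(n)}$, that turns the given witnesses into $m$ distinct points with witnesses for both $C_n(x)=0$ and $D(x)=1$. It finds $X_n$ and the witnesses for $C_n(x)=0$ by exhaustive search, and it runs $\Search$ on every $x\notin X_n$. The algorithm and the exhaustive search are function symbols. Their correctness for $n\ge n_0$ is expressed by true universal sentences.

Now argue in $\T{1}+\mathsf{S}^1_2$. Given $D$, take a complete list for $D$ on $\zo^n$, by Lemma \ref{lem:lists}(ii). If it misses at least $m$ points of $X_n$, these are errors of $D$. Otherwise the algorithm produces $m$ errors.
\end{proof}

\appendix

\section{Proofs of the Auxiliary Lemmas}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:minimax}]
We may assume that $E$ is not constant. In a zero-sum game, one player chooses a pair $(u^0,u^1)\in E^{-1}(0)\times E^{-1}(1)$. The other chooses a $\Sigma_i$-circuit $P$ of size at most $S$ and gains $P(u^0)-P(u^1)$. If the value is at most $\eta$, let $\mu_0$ and $\mu_1$ be the marginals of an optimal distribution on pairs.

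Otherwise there is a distribution on circuits such that $f(u)=\Pr_P[P(u)=1]$ satisfies $f(u^0)>f(u^1)+\eta$ for all pairs. By Hoeffding's inequality and a union bound, some list of $O(k/\eta^2)$ circuits estimates $f$ to within $\eta/3$ on every input. A threshold of these circuits computes $\neg E$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dnf}]
\emph{Reduction to monotone formulas.}
For fixed secrets $y=(y_x)$, call the variables indexed by the pairs $(x,y_x)$ \emph{live}. All other variables are $0$. Let $\Psi^y_x$ keep the terms of $\Phi_x$ in which every positive literal is live and no negative literal is live. Then $\Psi^y_x$ is a monotone DNF of width at most $s$ in the bits $b$, and $\Psi^y_x\le\Phi_x$.

Condition on the bits and on the secrets $y_x$ with $b_x=1$. This fixes all variables. Choose a true term for each true $\Phi_x$. The remaining secrets are still uniform. So with probability at least $1-|V|s2^{-3n}\ge1/2$, no chosen term has a live negative literal, and then $\Psi^y_x=\Phi_x$ for all $x$. At the cost of a factor $2$, it thus suffices to prove the bound for fixed monotone DNFs $\Psi_x$.

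\medskip\noindent\emph{The monotone case.}
Write $B=|V|$ and $Z=\{x:b_x=1\}$, and let $A(Z)=\{x:\Psi_x(Z)=1\}$. Call $Z$ \emph{bad} if $|Z|\le B/10$ and fewer than $\rho B/100$ points lie in both or in neither of $Z$ and $A(Z)$. Since $|Z|>B/10$ has probability $2^{-\Omega(B)}$, it is enough to bound the probability that $Z$ is bad.

Let $W$ contain each element of $Z$ independently with probability $\beta=1/(100s)$, and put $Z^-=Z\setminus W$. Let $\mathcal{E}$ be the event
\[
|A(Z^-)\setminus Z^-|\ge B/2\qquad\text{and}\qquad|W\cap A(Z^-)|\le\beta\rho B/10.
\]
Fix a bad $Z$. Then $|A(Z)\setminus Z|\ge0.89B$. A point of $A(Z)$ lies outside $A(Z^-)$ with probability at most $\beta s=1/100$. By Markov's inequality, with probability at least $0.9$ this happens to at most $B/10$ points, and then the first inequality holds. Next, $A(Z^-)\subseteq A(Z)$ by monotonicity, and the expected size of $W\cap A(Z)$ is at most $\beta\rho B/100$. So the second inequality also holds with probability at least $0.9$. Hence $\Pr[\mathcal{E}]\ge0.8\Pr[Z\text{ is bad}]$.

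On the other hand, given $Z^-$, each point outside $Z^-$ lies in $W$ independently with probability $\beta\rho/(1-\rho+\beta\rho)\ge\beta\rho$. If the first inequality holds, then $|W\cap A(Z^-)|$ has mean at least $\beta\rho B/2$. The Chernoff bound gives $\Pr[\mathcal{E}]\le2^{-\Omega(\beta\rho B)}$, as required.
\end{proof}

\end{document}
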